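\documentclass[a4paper]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\St}{\mathbb{S}^2}
\newcommand{\m}{\boldsymbol{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\DeclareMathOperator{\dist}{dist}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{definition}{Definition}
\newtheorem*{notation}{Notation}
\newtheorem*{remark}{Remark}

\title[A holomorphic lifting of Landau-Lifshitz-Gilbert]{A holomorphic lifting of the
Landau-Lifshitz-Gilbert equation and global solvability in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Melcher's theorem that the Landau-Lifshitz-Gilbert equation in dimension
$n\ge 3$ has a unique global smooth solution when the initial gradient is small in $L^n$.
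A holomorphic retraction from a neighbourhood of $\St$ in $\C^3$ lifts the equation to a semilinear
system with constant principal part and the same initial data. One application of the contraction
principle solves this system for all times.
\end{abstract}

\maketitle

\section*{Introduction and results}

The magnetization of a ferromagnet is described by a field of unit vectors
$\m:(0,\infty)\times\R^n\to\St\subset\R^3$. If only the exchange interaction is retained, it
evolves by the Landau-Lifshitz-Gilbert equation (LLG)
\begin{equation}\label{eq:LLG}
\del_t\m=-\m\times\Delta\m-\lambda\,\m\times(\m\times\Delta\m)
\end{equation}
with a damping constant $\lambda>0$. The equation is parabolic, but the precession term
$\m\times\Delta\m$ makes it quasilinear, unlike the harmonic map heat flow. For $n\ge3$ the Dirichlet
energy gives little control. Weak solutions need not be unique \cite{AS}, and for $n=3,4$ smooth
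solutions of small energy can blow up \cite{DW}. The norm $\|\nabla\m\|_{L^n}$, on the other hand, is
invariant under parabolic scaling, and Melcher \cite{M} proved that its smallness leads to global
regularity. This note contains a short and self-contained proof of his result.

\begin{theorem}[Melcher]
Let $\lambda>0$ and $n\ge3$. There are constants $\rho,c>0$, depending only on $\lambda$ and $n$, for
which the following holds. Let $\m_\infty\in\St$, and let $\m_0:\R^n\to\St$ satisfy
\[
\m_0-\m_\infty\in H^1\cap W^{1,n}(\R^n;\R^3)\quad\text{and}\quad\|\nabla\m_0\|_{L^n}<\rho .
\]
Then \eqref{eq:LLG} has a smooth solution $\m:(0,\infty)\times\R^n\to\St$ such that
\begin{enumerate}
\item[(a)] $\m(t)-\m_0\to0$ strongly in $H^1\cap W^{1,n}$ as $t\searrow0$;
\item[(b)] $\sup_{t>0}\sqrt t\,\|\nabla\m(t)\|_{L^\infty}+\sup_{t>0}\|\nabla\m(t)\|_{L^n}
\le c\,\|\nabla\m_0\|_{L^n}$;
\item[(c)] $\sup_{t>0}\|\m(t)-\m_\infty\|_{H^1}\le\|\m_0-\m_\infty\|_{H^1}$;
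\item[(d)] $\m(t)\to\m_\infty$ in $C^1(\R^n;\R^3)$ as $t\to\infty$;
\item[(e)] $\m-\m_\infty\in C^0((0,\infty);H^\infty)$, and if $\m_0-\m_\infty\in H^\sigma$ for an
integer $\sigma>\frac n2+1$, then also $\m-\m_\infty\in C^0([0,\infty);H^\sigma)$.
\end{enumerate}
It is the only weak solution, in the sense of Section~\ref{sec:unique}, with initial value $\m_0$ and
$\sup_t\|\nabla\m(t)\|_{L^n}\le c\rho$. In particular, it is the only smooth solution satisfying
{\rm(a)--(c)}.
\end{theorem}

Two ways of removing the quasilinear term have been used for this problem. Melcher expresses
$\nabla\m$ in a moving frame in the Coulomb gauge and obtains a nonlocal Ginzburg-Landau system. This
yields a priori estimates for smooth solutions. To reach the Theorem one then needs a local existence
theory, an approximation of the data and a regularity argument for the limit. Lin, Lai and Wang
\cite{LLW} extended this method to gradients in a Morrey space.

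The second way is stereographic projection, which turns LLG into a semilinear equation \cite{LN}.
Guti\'errez and de~Laire \cite{GL} solved that equation in spaces of Koch-Tataru type \cite{KT} for
data with small BMO seminorm. They require the data to omit a spherical cap, and their smallness
condition depends on the size of the cap. The data in the Theorem need not omit any cap. Indeed, points
have zero $n$-capacity, so disjoint bumps of arbitrarily small total norm can reach a dense set of
values.

Our observation is that the argument behind the stereographic reduction only needs a holomorphic
\emph{submersion} onto the sphere, rather than a chart. If the stereographic formula is evaluated at
complex arguments, it gives a holomorphic retraction $\Pi$ from a neighbourhood of the whole of $\St$
in $\C^3$ onto $\St$. Its differential turns multiplication by $i$ into the vector product with $\m$.
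We can therefore obtain the solution as $\m=\Pi(z)$, where $z$ solves a system
\[
\del_tz=(\lambda-i)\Delta z+F(z),\qquad z(0)=\m_0,\qquad |F(z)|\le C|\nabla z|^2 .
\]
This system is solved directly, for the given rough data and for all times. No frame, gauge, local
theory or compactness argument is involved, and the only kernel estimate is Young's inequality.

The analysis follows known patterns. The weights in time are those of Fujita and Kato \cite{FK,K},
which are also used in \cite{M}. The plan of solving a truncated equation in the ambient space, and
then checking that the solution stays near the target, is taken from Wang's treatment of the harmonic
map heat flow \cite{W}. The uniqueness argument is essentially Melcher's. The map $\Pi$ is classical in
geometry. On the quadric $z_1^2+z_2^2+z_3^2=1$ it is the projection along one of the two rulings, the
simplest instance of Jouanolou's device \cite{J}. We have not found it applied to LLG before.

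Section~\ref{sec:unique} settles uniqueness. The lifted system is derived in Section~\ref{sec:lift}
and solved in Section~\ref{sec:estimates}, and Section~\ref{sec:proof} transfers the result to $\m$.

\begin{notation}
Function spaces are taken over $\R^n$, and $H^\infty=\bigcap_\ell H^\ell$. Unless stated otherwise,
$C$ denotes constants that depend only on $\lambda$ and $n$. We identify $\C^3$ with $\R^6$, and $d$
denotes the derivative in the real sense.
\end{notation}

\section{Weak solutions and uniqueness}\label{sec:unique}

For smooth maps into $\St$, equation \eqref{eq:LLG} is the same as
\begin{equation}\label{eq:div}
\del_t\m=\lambda\left(\Delta\m+|\nabla\m|^2\m\right)-\sum_{k=1}^n\del_k(\m\times\del_k\m).
\end{equation}

\begin{definition}
A map $\m:(0,T)\times\R^n\to\St$ is a weak solution if $\m-\m_\infty\in L^\infty((0,T);H^1)$,
$\nabla\m\in L^\infty((0,T);L^n)$, and \eqref{eq:div} holds in the sense of distributions.
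\end{definition}

This class contains the uniqueness class of \cite{M}. By H\"older's inequality, $|\nabla\m|^2$ is
bounded in $L^{\frac{2n}{n+2}}\subset H^{-1}$, so $\del_t\m\in L^\infty((0,T);H^{-1})$. We recall the
Lions-Magenes lemma \cite[Ch.~III, Lemma~1.2]{Te}: if $T<\infty$, $\Phi\in L^2((0,T);H^1)$ and
$\del_t\Phi\in L^2((0,T);H^{-1})$, then $\Phi\in C^0([0,T];L^2)$, and $\|\Phi\|_{L^2}^2$ is absolutely
continuous with derivative $2\langle\del_t\Phi,\Phi\rangle$. In particular, weak solutions have initial
values.

\begin{lemma}\label{lem:unique}
There is $\eta=\eta(\lambda,n)>0$ such that $\|\m(t)-\m'(t)\|_{L^2}$ is nonincreasing on $[0,T)$
whenever $\m$ and $\m'$ are weak solutions whose gradients are bounded by $\eta$ in
$L^\infty((0,T);L^n)$.
\end{lemma}

\begin{proof}
For $\Phi=\m-\m'$ we have $\m\cdot\Phi=-\m'\cdot\Phi=\frac12|\Phi|^2$ and
\[
\m\times\del_k\m-\m'\times\del_k\m'=\Phi\times\del_k\m+\m'\times\del_k\Phi ,
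\]
where the last term is orthogonal to $\del_k\Phi$. Testing the difference of the equations with $\Phi$
gives
\[
\frac12\frac{d}{dt}\|\Phi\|_{L^2}^2+\lambda\|\nabla\Phi\|_{L^2}^2
\le\int|\Phi||\nabla\m||\nabla\Phi|\,dx
+\frac\lambda2\int\left(|\nabla\m|^2+|\nabla\m'|^2\right)|\Phi|^2\,dx .
\]
By H\"older's inequality and $\|\Phi\|_{L^{2n/(n-2)}}\le C\|\nabla\Phi\|_{L^2}$, the right side is at
most $C(\eta+\eta^2)\|\nabla\Phi\|_{L^2}^2$. Choose $\eta$ with $C(\eta+\eta^2)\le\lambda$.
\end{proof}

\section{Derivation of the lifted Landau-Lifshitz-Gilbert system}\label{sec:lift}

\subsection{A holomorphic retraction}

\begin{lemma}\label{lem:retraction}
There are an open neighbourhood $U$ of $\St$ in $\C^3$ and a smooth map $\Pi:U\to\St$, equal to the
identity on $\St$, such that for every $z\in U$ the differential $d\Pi(z):\C^3\to T_{\Pi(z)}\St$ is
onto and
\begin{equation}\label{eq:holo}
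d\Pi(z)(i\zeta)=\Pi(z)\times d\Pi(z)\zeta\quad\text{for all }\zeta\in\C^3 .
\end{equation}
\end{lemma}

\begin{proof}
The stereographic projection $\Sigma(\m)=(m_1+im_2)/(1+m_3)$ is a conformal diffeomorphism from $\St$
to the Riemann sphere $\hat\C$. Its differential takes the rotation $\xi\mapsto\m\times\xi$ of
$T_{\m}\St$ to multiplication by $i$. Conformality gives this up to a sign, and the sign can be read
off at the north pole.

Near $\St$ the function $z_1^2+z_2^2+z_3^2$ is close to $1$. So it has a holomorphic square root
$r=r(z)\ne0$, with $r=1$ on $\St$. Put
\[
W(z)=\frac{z_1+iz_2}{r+z_3}\ \text{ where } r+z_3\ne0,\qquad
W(z)=\frac{r-z_3}{z_1-iz_2}\ \text{ where } r-z_3\ne0 .
\]
Each formula defines a holomorphic map into $\hat\C$. At least one of them applies at every point,
because $r\neq0$. They agree where both apply, because $(z_1+iz_2)(z_1-iz_2)=(r+z_3)(r-z_3)$. Thus $W$
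is holomorphic near $\St$, and $W=\Sigma$ on $\St$. The map $\Pi=\Sigma^{-1}\circ W$ is therefore the
identity on $\St$ and satisfies \eqref{eq:holo}. Its differential is onto at points of $\St$, and hence
in a neighbourhood $U$.
\end{proof}

\subsection{The lifted system}

Regard $A=d\Pi(z)$ as a real $3\times6$ matrix. The matrix $AA^T$ annihilates $\Pi(z)$ and is
invertible on $T_{\Pi(z)}\St$. Hence
\[
R(z)=A^T\left(AA^T+\Pi(z)\otimes\Pi(z)\right)^{-1}:\R^3\to\C^3
\]
is smooth in $z\in U$, and $d\Pi(z)R(z)$ is the orthogonal projection of $\R^3$ onto $T_{\Pi(z)}\St$.
Fix $\delta>0$ and $\chi\in C_0^\infty(U)$ with $\chi=1$ near
$\mathcal N=\{z\in\C^3:\dist(z,\St)\le\delta\}$. For a map $z:\R^n\to\C^3$ set
\[
F(z)=(\lambda-i)\,\chi(z)\,R(z)\sum_{k=1}^n d^2\Pi(z)(\del_kz,\del_kz),
\]
which is understood to be zero where $z\notin U$. The \emph{lifted LLG system} is
\begin{equation}\label{eq:lifted}
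\del_tz=(\lambda-i)\Delta z+F(z).
\end{equation}

\begin{proposition}\label{prop:lift}
If $z$ is a smooth solution of \eqref{eq:lifted} with values in $\mathcal N$, then $\m=\Pi(z)$ solves
\eqref{eq:LLG}.
\end{proposition}

\begin{proof}
Let $h=\sum_kd^2\Pi(z)(\del_kz,\del_kz)$ and $\zeta=\Delta z+R(z)h$, so that
$\del_tz=(\lambda-i)\zeta$. By the chain rule $\Delta\m=d\Pi(z)\Delta z+h$, and the first summand is
tangent to $\St$ at $\m$. The tangential part $\tau=-\m\times(\m\times\Delta\m)$ of $\Delta\m$ is
therefore $d\Pi(z)\zeta$. Now \eqref{eq:holo} gives
\[
\del_t\m=d\Pi(z)(\lambda\zeta-i\zeta)=\lambda\tau-\m\times\tau=\lambda\tau-\m\times\Delta\m .
\qedhere
\]
\end{proof}

The map $z$ will in general leave $\St$ and become complex, so there is no constraint to propagate.
From now on we only use that $F(z)$ is a quadratic form in $\nabla z$ whose coefficients are smooth,
compactly supported functions of $z$. In particular, we have the pointwise bounds
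\begin{equation}\label{eq:F}
\begin{gathered}
|F(z)|\le C|\nabla z|^2,\\
|F(z)-F(z')|\le C\left(|\nabla z|+|\nabla z'|\right)|\nabla(z-z')|+C|\nabla z|^2|z-z'| .
\end{gathered}
\end{equation}

\section{Estimates for the lifted system}\label{sec:estimates}

In this section $\m_0$ is as in the Theorem, $\eps=\|\nabla\m_0\|_{L^n}<\rho\le1$, and $p$ ranges over
$\{2,n,\infty\}$. An inequality whose right side is infinite is regarded as true.

\subsection{Linear estimates}

The operator $S(t)=e^{t(\lambda-i)\Delta}$ is convolution with $t^{-n/2}K(x/\sqrt t)$. Since
$\lambda>0$, the kernel $K$ is a Schwartz function, and its integral is $1$. Young's inequality gives
\begin{equation}\label{eq:young}
\|\nabla^jS(t)g\|_{L^{q'}}\le C\,t^{-\frac j2-\frac n2\left(\frac1q-\frac1{q'}\right)}\|g\|_{L^q}
\quad\text{for } j\in\{0,1\},\ 1\le q\le q'\le\infty .
\end{equation}
We write
\[
(S*f)(t)=\int_0^tS(t-s)f(s)\,ds,\qquad [w]_p(t)=t^{-1/2}\|w(t)\|_{L^p}+\|\nabla w(t)\|_{L^p}.
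\]

\begin{lemma}\label{lem:linear}
Let $f\in C^0((0,\infty);L^2)$ with $\sup_s\sqrt s\,\|f(s)\|_{L^2}<\infty$. Then
$S*f\in C^0((0,\infty);H^1)$, and for all $t>0$
\begin{align}
[S\m_0-\m_0]_p(t)&\le C\,\|\nabla\m_0\|_{L^p},\label{eq:L1}\\
[S*f]_p(t)&\le C\sup_{0<s<t}s^{1/2}\|f(s)\|_{L^p},\label{eq:L2}\\
\sqrt t\,\|\nabla(S*f)(t)\|_{L^\infty}&\le C\sup_{0<s<t}s^{3/4}\|f(s)\|_{L^{2n}}.\label{eq:L3}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{eq:L1}, use $\nabla S(t)\m_0=S(t)\nabla\m_0$ and
\[
\|S(t)\m_0-\m_0\|_{L^p}\le\int|K(y)|\,\|\m_0(\cdot-\sqrt t\,y)-\m_0\|_{L^p}\,dy
\le C\sqrt t\,\|\nabla\m_0\|_{L^p}.
\]
By \eqref{eq:young} and $t^{-1/2}\le(t-s)^{-1/2}$,
\begin{align*}
[S*f]_p(t)&\le C\int_0^t(t-s)^{-1/2}\|f(s)\|_{L^p}\,ds,\\
\|\nabla(S*f)(t)\|_{L^\infty}&\le C\int_0^t(t-s)^{-3/4}\|f(s)\|_{L^{2n}}\,ds .
\end{align*}
Since $\int_0^t(t-s)^{-\alpha}s^{-\alpha}\,ds=C_\alpha t^{1-2\alpha}$ for $\alpha<1$, we obtain
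\eqref{eq:L2} and \eqref{eq:L3}. Continuity in $H^1$ follows by dominated convergence after the
substitution $s=\theta t$.
\end{proof}

We also record an interpolation inequality. A Lipschitz function $g\in L^q$, $q<\infty$, satisfies
$|g|\ge\frac12|g(x)|$ on the ball of radius $|g(x)|/(2\|\nabla g\|_{L^\infty})$ about $x$. Integrating
over this ball gives
\begin{equation}\label{eq:interp}
\|g\|_{L^\infty}^{n+q}\le C\,\|g\|_{L^q}^q\,\|\nabla g\|_{L^\infty}^n\quad\text{for } q\in\{2,n\}.
\end{equation}

\subsection{Duhamel's formula and the fixed point}

\begin{proposition}\label{prop:fixed}
If $\rho=\rho(\lambda,n)$ is small enough, the equation
\begin{equation}\label{eq:duhamel}
z(t)=S(t)\m_0+(S*F(z))(t)
\end{equation}
has a solution with $z-\m_\infty\in C^0((0,\infty);H^1)$ such that, for all $t>0$,
\begin{equation}\label{eq:bounds}
\sqrt t\,\|\nabla z(t)\|_{L^\infty}\le C\eps\quad\text{and}\quad
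[z-\m_0]_p(t)\le C\,\|\nabla\m_0\|_{L^p}.
\end{equation}
It takes values in $\mathcal N$, and $z(t)-\m_0\to0$ in $H^1\cap W^{1,n}$ as $t\searrow0$.
\end{proposition}

\begin{proof}
Let $\omega(t)=\sup_{0<s\le t}\sqrt s\,\|S(s)\nabla\m_0\|_{L^\infty}$. This function is nondecreasing,
and $\omega\le C\eps$ by \eqref{eq:young}. Approximating $\nabla\m_0$ in $L^n$ by bounded functions, we
see that $\omega(t)\to0$ as $t\searrow0$. Let $\mathcal M$ be the set of all
$w\in C^0((0,\infty);H^1(\R^n;\C^3))$ with
\[
\sqrt t\,\|\nabla w(t)\|_{L^\infty}\le\omega(t)\quad\text{and}\quad[w]_p(t)\le\|\nabla\m_0\|_{L^p}
\]
for all $t>0$ and $p\in\{2,n,\infty\}$. It contains $0$, and by Fatou's lemma it is complete in the
metric $\sup_t\,[w-w']_2(t)$.

For $w\in\mathcal M$ put $z=S\m_0+w$ and $\Gamma w=S*F(z)$. Then
\[
\sqrt t\,\|\nabla z(t)\|_{L^\infty}\le2\omega(t)\quad\text{and}\quad
\|\nabla z(t)\|_{L^p}\le C\|\nabla\m_0\|_{L^p}.
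\]
By \eqref{eq:F}, $F(z)$ belongs to $C^0((0,\infty);L^2)$ and satisfies
\begin{align*}
t^{1/2}\|F(z(t))\|_{L^p}&\le C\,\omega(t)\,\|\nabla\m_0\|_{L^p},\\
t^{3/4}\|F(z(t))\|_{L^{2n}}&\le
C\left(\sqrt t\,\|\nabla z(t)\|_{L^\infty}\right)^{3/2}\|\nabla z(t)\|_{L^n}^{1/2}\le C\eps\,\omega(t).
\end{align*}
Lemma~\ref{lem:linear} now yields
\begin{equation}\label{eq:self}
[\Gamma w]_p(t)\le C\,\omega(t)\,\|\nabla\m_0\|_{L^p}\quad\text{and}\quad
\sqrt t\,\|\nabla\Gamma w(t)\|_{L^\infty}\le C\eps\,\omega(t).
\end{equation}
If $w'\in\mathcal M$ and $z'=S\m_0+w'$, then \eqref{eq:F} also gives
\[
t^{1/2}\|F(z(t))-F(z'(t))\|_{L^2}\le C\eps\,[w-w']_2(t),
\]
so that $\sup_t\,[\Gamma w-\Gamma w']_2\le C\eps\sup_t\,[w-w']_2$ by \eqref{eq:L2}. For small $\rho$,
therefore, $\Gamma$ maps $\mathcal M$ into itself and is a contraction. Let $w$ be its fixed point.
Then $z$ solves \eqref{eq:duhamel}, and \eqref{eq:bounds} follows from \eqref{eq:L1} and the definition
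of $\mathcal M$.

For $p\in\{2,n\}$ and $t\searrow0$, we have $S(t)\m_0-\m_0\to0$ in $W^{1,p}$ by strong continuity of
$S$, and $w(t)\to0$ in $W^{1,p}$ by \eqref{eq:self}. Hence $z(t)-\m_0\to0$ in $H^1\cap W^{1,n}$.

Finally, fix $t>0$ and let $g=\dist(z(t),\St)$. Since $g\le|z(t)-\m_0|$ and
$|\nabla g|\le|\nabla z(t)|$, the bounds \eqref{eq:bounds} give $\|g\|_{L^n}\le C\eps\sqrt t$ and
$\|\nabla g\|_{L^\infty}\le C\eps/\sqrt t$. Then \eqref{eq:interp} with $q=n$ shows that
$\|g\|_{L^\infty}\le C\eps$, which is at most $\delta$ for small $\rho$.
\end{proof}

\subsection{Higher regularity}

We use two standard facts. The first is Moser's estimate \cite[Ch.~13, Proposition~3.9]{Ta}: if $G$ is
smooth with $G(0)=0$, and $\ell\ge0$ is an integer, then
\begin{equation}\label{eq:moser}
\|G(V)\|_{H^\ell}\le C_G\left(1+\|V\|_{H^\ell}\right)\quad\text{for } V\in H^\ell\cap L^\infty,
\end{equation}
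where $C_G$ depends only on $G$, $\ell$, $n$ and a bound for $\|V\|_{L^\infty}$. For $\ell>\frac n2$
the space $H^\ell$ is an algebra, and it follows that $V\mapsto G(V)$ is continuous on $H^\ell$. To see
this, write $G(V)-G(V')=\int_0^1dG(V'+\theta(V-V'))(V-V')\,d\theta$ and apply \eqref{eq:moser} to
$dG-dG(0)$.

The second is the energy estimate for $v(t)=S(t-a)v(a)+\int_a^tS(t-s)f(s)\,ds$ on a bounded interval:
\begin{equation}\label{eq:energy}
\begin{gathered}
\text{if } v(a)\in H^\ell\text{ and } f\in L^2((a,b);H^{\ell-1}),\\
\text{then } v\in C^0([a,b];H^\ell)\cap L^2((a,b);H^{\ell+1}).
\end{gathered}
\end{equation}
Indeed, with $\mu=1+|\xi|^2$ the Fourier transforms satisfy
\[
\del_t|\hat v|^2+\lambda\mu|\hat v|^2\le2\lambda|\hat v|^2+(\lambda\mu)^{-1}|\hat f|^2 .
\]
Apply Gronwall's inequality for fixed $\xi$, multiply by $\mu^\ell$ and integrate in $\xi$. Continuity
in time follows by dominated convergence.

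\begin{proposition}\label{prop:regular}
The map $z$ from Proposition~\ref{prop:fixed} is a smooth solution of \eqref{eq:lifted}, and
$v=z-\m_\infty$ belongs to $C^0((0,\infty);H^\infty)$. If $\m_0-\m_\infty\in H^\sigma$ for an integer
$\sigma>\frac n2+1$, then $v\in C^0([0,\infty);H^\sigma)$.
\end{proposition}

\begin{proof}
We can write $F(z)=G(v,\nabla v)$ with $G$ smooth and $G(0,0)=0$. By Proposition~\ref{prop:fixed}, both
$v$ and $\nabla v$ are bounded on $[a,b]\times\R^n$ whenever $0<a<b<\infty$.

Suppose $v\in L^2_{\rm loc}((0,\infty);H^\ell)$, as is the case for $\ell=1$. Then $v(a)\in H^\ell$ for
almost every $a>0$, and $F(z)\in L^2((a,b);H^{\ell-1})$ by \eqref{eq:moser}. Restarting
\eqref{eq:duhamel} at time $a$ and using \eqref{eq:energy}, we find
\[
v\in C^0((0,\infty);H^\ell)\cap L^2_{\rm loc}((0,\infty);H^{\ell+1}).
\]
By induction $v\in C^0((0,\infty);H^\infty)$, and then $F(z)$ belongs to the same space. So $z$ solves
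\eqref{eq:lifted} classically, and repeated differentiation of the equation shows that $z$ is smooth in
$(t,x)$.

If $\m_0-\m_\infty\in H^\sigma$, then $\nabla\m_0\in L^\infty$. By \eqref{eq:bounds} with $p=\infty$
and $p=2$, the gradient $\nabla v$ is bounded on $(0,b)\times\R^n$ and $v\in L^2((0,b);H^1)$. Hence the
same induction applies with $a=0$ for $\ell=1,\dots,\sigma$.
\end{proof}

\section{Proof of the Theorem}\label{sec:proof}

\subsection{Existence, regularity and initial values}

Let $z$ be the solution from Proposition~\ref{prop:fixed} and put $\m=\Pi(z)$. By
Propositions~\ref{prop:lift} and~\ref{prop:regular}, $\m$ is a smooth $\St$-valued solution of
\eqref{eq:LLG}. Since $z$ takes values in $\mathcal N$, we may replace $\Pi$ by
$\chi\Pi\in C_0^\infty(\C^3;\R^3)$ from here on. Then $|\nabla\m|\le C|\nabla z|$, and (b) follows from
\eqref{eq:bounds} with a constant $c=c(\lambda,n)$.

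Next, $\m-\m_\infty=G(v)$ with $G(v)=\Pi(\m_\infty+v)-\m_\infty$ and $G(0)=0$. So (e) follows from
Proposition~\ref{prop:regular} and the continuity of $v\mapsto G(v)$ on $H^\ell$ for $\ell>\frac n2$.

Because $\m_0=\Pi(\m_0)$, we have $|\m-\m_0|\le C|z-\m_0|$ and, by the chain rule,
\[
|\nabla\m-\nabla\m_0|\le C|\nabla z-\nabla\m_0|+C\min\{1,|z-\m_0|\}\,|\nabla\m_0| .
\]
As $t\searrow0$, these upper bounds tend to zero in $L^2\cap L^n$ by Proposition~\ref{prop:fixed} and
dominated convergence. This proves (a).

\subsection{Uniqueness and asymptotics}

By (e), the energy is differentiable for $t>0$, and
\[
\frac12\frac d{dt}\|\nabla\m\|_{L^2}^2=-\int\Delta\m\cdot\del_t\m\,dx
=-\lambda\|\m\times\Delta\m\|_{L^2}^2\le0 .
\]
Together with (a), this gives $\|\nabla\m(t)\|_{L^2}\le\|\nabla\m_0\|_{L^2}$.

Decrease $\rho$ so that $c\rho<\eta$, with $\eta$ from Lemma~\ref{lem:unique}. By (a), (b) and (e),
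$\m$ is a weak solution on every bounded interval $(0,T)$, and the Lemma applies to it. This proves the
uniqueness assertion. Comparing $\m$ with the constant solution $\m'=\m_\infty$, we also obtain
$\|\m(t)-\m_\infty\|_{L^2}\le\|\m_0-\m_\infty\|_{L^2}$, which completes the proof of (c).

Finally, $\|\nabla\m(t)\|_{L^\infty}\le c\rho\,t^{-1/2}$ by (b). Hence \eqref{eq:interp} with $q=2$
gives
\[
\|\m(t)-\m_\infty\|_{L^\infty}^{n+2}\le C\,\|\m_0-\m_\infty\|_{L^2}^2\;t^{-n/2},
\]
and (d) follows. \qed

\begin{remark}
No smallness has to be assumed of a competing weak solution $\m'$ with initial value $\m_0$ if
$\nabla\m'\in C^0([0,T];L^n)$. By Lemma~\ref{lem:unique} it agrees with $\m$ until
$\|\nabla\m'(t)\|_{L^n}$ first reaches $\eta$, and since $c\rho<\eta$ this never happens. In
particular, for $H^\sigma$ data $\m$ coincides with any classical solution that is continuous in
$H^\sigma$.
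\end{remark}

\end{document}
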